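# A short proof of the rigid cocenter duality for affine Hecke algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### The theorem

Fix a reduced based root datum with lattice $X$, Weyl group $W_0$ and affine Weyl group $(W_a,S_a)$. Let $\Gamma$ be a finite group of automorphisms of the datum. It is needed only for the twisted case, so the reader may take $\Gamma=1$. Put
$$W=W_0\rtimes\Gamma,\qquad G=X\rtimes W=W_a\rtimes\Omega,$$
where $\Omega$ is the subgroup of elements of length zero. Write $t_x\in G$ for the translation by $x\in X$.

Choose parameters $q_s\in\mathbb C^\times$ for $s\in S_a$, equal on $G$-conjugate reflections. The affine Hecke algebra $H$ has a basis $(T_g)_{g\in G}$ with
$$T_gT_{g'}=T_{gg'}\ \text{ if }\ \ell(gg')=\ell(g)+\ell(g'),\qquad (T_s-q_s)(T_s+q_s^{-1})=0 .$$
This basis differs from that of [CH] by nonzero scalars.

Let $\bar H=H/[H,H]$. For a conjugacy class $O$ of $G$, let $T_O\in\bar H$ be the image of $T_g$, where $g\in O$ has minimal length (see §2.2). The *rigid cocenter* $\bar H^{\rm rig}$ is the span of the $T_O$ for the finitely many classes of elements of finite order. These are the classes with Newton point zero.

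Let $R$ be the complexified Grothendieck group of finite-dimensional $H$-modules. Let $D\subset R$ be spanned by the differences $I_P(\sigma)-I_P(\sigma_\xi)$, where $I_P$ is parabolic induction and $\sigma_\xi$ is an unramified twist of $\sigma$ (see §2.1). The *rigid quotient* is $R/D$.

If $K\subset S_a$ generates a finite group $W_K$, let $F_K\subset H$ be its finite Hecke algebra. Consider the condition

**(S)** every $F_K$ is semisimple.

> **Theorem.**
> 1. For all parameters, the $T_O$ form a basis of $\bar H$. In particular, those indexed by classes of finite order form a basis of $\bar H^{\rm rig}$.
> 2. Suppose that the parameters are admissible in the sense of [CH], or more generally that (S) holds. Then the trace map $\bar H\to R^*$ is injective, and the trace pairing $\bar H^{\rm rig}\times R/D\to\mathbb C$ is perfect. Hence $\dim R/D$ is the number of classes of finite order.
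> 3. For all parameters, $\bar H^{\rm rig}$ annihilates $D$, and the trace map $\bar H^{\rm rig}\to(R/D)^*$ is surjective.

For a semisimple datum and $\Gamma=1$, this is the main theorem of Ciubotaru and He [CH, Theorem 1.1], together with their basis and density theorems [CH, Theorems 1.2 and 1.3(1)]. Section 7 treats the elliptic and twisted forms [CH, Theorem 7.6].

### Previous proofs

The proof in [CH] is a dimension count inside an induction over parabolic subalgebras. It uses:

- the Mackey formula, intertwining operators and the operators of Bernstein–Deligne–Kazhdan [BDK];
- the Bernstein presentation of the cocenter, obtained from $P$-alcoves in [HN2];
- Lusztig's reduction to graded Hecke algebras;
- the density and trace Paley–Wiener theorems for graded Hecke algebras [CH2].

For equal parameters, (1) is due to He and Nie [HN], by a representation-theoretic argument. He and Schremmer [HS] recently proved the one-parameter basis theorem for all Kac–Moody Weyl groups, using renormalized orbital integrals. For positive parameters, Solleveld [So2] studied density and the trace Paley–Wiener theorem through Hochschild homology.

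Most recently, He [He2] determined the kernel of the trace map on $\bar H^{\rm rig}$ for all parameters, also in positive characteristic. His results show that density is equivalent to (S). His short argument with idempotents and Krull's intersection theorem [He2, §2.2] gives the injectivity in (2). For (1) and (3) with arbitrary parameters, and so for the other half of (2), the proof known to me is that of [CH].

### What is new

The statements are known. The contribution is a direct proof of (1) and (3).

- Part (1) is proved without representations. Enough commuting pairs of $G$ lift to $H$ to show that the cocenter has no torsion at $q=1$. Linear independence is then inherited from the group algebra (§3).
- Part (3) follows from an estimate on eigenvalues (§4) and an interpolation lemma from commutative algebra (§5).

For injectivity I use He's argument, adapted to treat all Newton points at once (§6).

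There is no induction on the rank and no dimension count. None of the four items listed above is used, except that Lusztig's reduction is the definition of "admissible" and so appears when we check that admissibility implies (S). The trace Paley–Wiener theorem for general good forms is neither used nor reproved.

Beyond textbook algebra there are two inputs: the Bernstein presentation of $H$, and the He–Nie theorem on minimal length elements of the group $G$. Both already underlie the definitions in the theorem.

## 2. Standard facts

Modules are finite-dimensional, except in the proof of Lemma 7. Throughout, $n=|W|$, so that $g^n$ is a translation for every $g\in G$. Fix a $W$-invariant inner product on $X_{\mathbb R}$ and extend it bilinearly to $X_{\mathbb C}$.

### 2.1. The Bernstein presentation

The following is in [Lu, §3], and holds also for indeterminate parameters. There is a subalgebra $A=\bigoplus_{x\in X}\mathbb C\theta_x$ with $\theta_x\theta_y=\theta_{x+y}$ and $\theta_x=T_{t_x}$ for dominant $x$, and
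$$H=\bigoplus_{w\in W}T_wA .$$
For a simple root $\alpha$ and $s=s_\alpha$, the element $\theta_xT_s-T_s\theta_{sx}$ is a combination of the $\theta_{x+j\alpha}$, $j\in\mathbb Z$. It vanishes if $sx=x$. For $\gamma\in\Gamma$ we have $\theta_xT_\gamma=T_\gamma\theta_{\gamma^{-1}x}$. Hence
$$\theta_xT_w\in T_w\theta_{w^{-1}x}+\sum_{\ell(w')<\ell(w)}T_{w'}A. \tag{2.1}$$
The finitely generated algebra $Z=A^W$ is central, and $A$ and $H$ are finite $Z$-modules.

Call $P\subset W$ *parabolic* if it is the stabilizer $W_\lambda$ of a dominant $\lambda\in X$. Then $P=W_J\rtimes\Gamma_\lambda$ for a set $J$ of simple roots. Put $H_P=H_\lambda=\bigoplus_{w\in P}T_wA$. The $\theta_x$ with $x\in X^P$ are central in $H_P$. Moreover,
$$H_\lambda\text{ is the centralizer of }\theta_\lambda\text{ in }H. \tag{2.2}$$
Indeed, suppose that $\sum_{w\notin P}T_wa_w\ne0$ commutes with $\theta_\lambda$. For a longest $w$ with $a_w\neq0$, (2.1) gives $(\theta_{w^{-1}\lambda}-\theta_\lambda)a_w=0$. This is impossible, as $A$ is a domain.

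For an $H_P$-module $\sigma$ and $\xi\in X_{\mathbb C}^P$, define
$$\sigma_\xi(T_w\theta_x)=e^{(\xi,x)}\sigma(T_w\theta_x),\qquad I_P(\sigma)=H\otimes_{H_P}\sigma=\bigoplus_d T_d\otimes\sigma .$$
Here $d$ runs over a set of minimal length representatives of $W/P$ containing $1$. The characters $e^{(\xi,\cdot)}$ form a subtorus $Y_P$ of $\operatorname{Hom}(X,\mathbb C^\times)$. The modules $I_P(\sigma_\xi)$ all live on one vector space, with matrix entries that are regular functions on $Y_P$. By (2.1),
$$\theta_x\text{ is block triangular on }I_P(\sigma_\xi),\text{ with diagonal blocks }e^{(\xi,d^{-1}x)}\sigma(\theta_{d^{-1}x}). \tag{2.3}$$

A simple $H_P$-module is generated by an $A$-eigenvector, so it has dimension at most $n$. Call an $H_P$-module *normalized* if $\theta_x$ acts as $1$ for all $x\in X^P$. Every character of the lattice $X^P$ has the form $e^{(\xi,\cdot)}$. So, by Schur's lemma, every simple module is a twist of a normalized one.

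For $\Gamma=1$, the normalized modules are the modules over the algebra $\mathcal H_J^{\rm ss}$ of [CH], and $Y_P$ is their torus $T^J$. Thus, for a semisimple datum, $R/D$ is the rigid quotient of [CH, Definition 6.1].

### 2.2. Minimal length elements

**Theorem** (He–Nie [HN]; see also [He1, Theorems 2.1 and 2.3]). *Let $O$ be a conjugacy class of $G$.*

*(a) Every element of $O$ can be moved to one of minimal length by steps $g\mapsto sgs$, $s\in S_a$, that do not increase the length.*

*(b) Any two elements of minimal length in $O$ are linked by length-preserving steps $g\mapsto ygy^{-1}$ in which $\ell(yg)$ or $\ell(gy^{-1})$ equals $\ell(y)+\ell(g)$.*

*(c) Some element of minimal length in $O$ has the form $ux$, where $u\in W_K$ with $W_K$ finite, $xKx^{-1}=K$, $x$ is shortest in $W_Kx$, and $\ell(x^m)=m\ell(x)$ for all $m\geq1$.*

These assertions involve an element of $\Omega$ only through the diagram automorphism it induces, so they apply to our $G$.

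A step as in (b) conjugates $T_g$ by a unit of $H$. Hence $T_O$ is well defined. A nontrivial length-preserving step in (a) is a step as in (b). If instead $\ell(sgs)<\ell(g)$, then
$$T_g=T_sT_{sgs}T_s\equiv T_{sgs}+(q_s-q_s^{-1})T_{gs}\pmod{[H,H]}.$$
By induction on length, **the $T_O$ span $\bar H$**. This also holds for indeterminate parameters.

### 2.3. Three elementary facts

**(E1)** If a continuous family of matrices over a connected space has all its eigenvalues in a fixed finite set, then its trace is constant.

**(E2)** (Krull.) If $M$ is a finite $Z$-module, then $\bigcap_{\mathfrak a}\mathfrak aM=0$, where $\mathfrak a$ runs over the ideals of finite codimension in $Z$.

**(E3)** Let $B$ be a finite-dimensional $\mathbb C$-algebra. Each simple module $S$ has a primitive idempotent $e_S$, unique up to conjugacy, such that $\operatorname{tr}(e_S,V)=[V:S]$ for all $V$. Every idempotent is a sum of primitive ones. Hence any linear combination $c$ of idempotents satisfies
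$$c\equiv\sum_S\operatorname{tr}(c,S)\,e_S\pmod{[B,B]}.$$

## 3. Proof of part (1)

The $T_O$ span, and forming the cocenter commutes with base change. So it suffices to prove linear independence when the $q_s$ are indeterminates. A nontrivial relation stays nontrivial under a suitable substitution $q_s=v^{m_s}$ with $m_s\in\mathbb Z$.

In this section, therefore, $H$ is the Hecke algebra over $k=\mathbb C[v^{\pm1}]$ with parameters $v^{m_s}$. Thus $H/(v-1)H=\mathbb CG$. Write $\partial(a\otimes b)=ab-ba$, both on $H\otimes_kH$ and on $\mathbb CG\otimes\mathbb CG$.

**Lemma 1.** *Every element of $\mathbb CG\otimes\mathbb CG$ killed by $\partial$ lifts to an element of $H\otimes_kH$ killed by $\partial$.*

*Proof.* Let $\equiv$ denote congruence modulo the subspace of elements that have such a lift. The symbols $[y|g]=yg\otimes y^{-1}$, for $y,g\in G$, form a basis, and $\partial[y|g]=ygy^{-1}-g$.

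In any algebra, $\partial$ kills $ab\otimes c-a\otimes bc+ca\otimes b$. Taking for $a,b,c$ any lifts of $yzg,\ z^{-1},\ y^{-1}$ gives
$$[yz|g]\equiv[y|zgz^{-1}]+[z|g]. \tag{3.1}$$

We claim that $[y|g]\equiv0$ whenever $y$ commutes with $g$. In that case (3.1) gives $[y^n|g]\equiv n[y|g]$. Expanding $[zy|g]=[(zyz^{-1})z|g]$ in two ways gives $[y|g]\equiv[zyz^{-1}|zgz^{-1}]$ for all $z$. So we may assume that $y=t_\lambda$ with $\lambda$ dominant. Then $g=wt_x$ with $w\in W_\lambda$. Since $\theta_\lambda$ commutes with $T_w\theta_x$, the lift $\theta_\lambda T_w\theta_x\otimes\theta_{-\lambda}$ is killed by $\partial$. This proves the claim.

Choose a base point $g_O$ in each class $O$, and write each $g\in O$ as $z_gg_Oz_g^{-1}$. Define a linear map $\rho$ on $\mathbb CG$ by $\rho(g)=[z_g|g_O]$. If $g'=ygy^{-1}$, then $yz_g=z_{g'}c$ with $c$ centralizing $g_O$. By (3.1) and the claim,
$$[y|g]+\rho(g)\equiv[yz_g|g_O]\equiv\rho(g')+[c|g_O]\equiv\rho(g').$$
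Hence $\eta\equiv\rho(\partial\eta)$ for every $\eta\in\mathbb CG\otimes\mathbb CG$, and the lemma follows. ∎

It follows that multiplication by $v-1$ is injective on $\bar H$. Indeed, let $(v-1)h=\partial\eta$. The reduction of $\eta$ modulo $v-1$ is killed by $\partial$. By Lemma 1, $\eta=\eta'+(v-1)\eta''$ with $\partial\eta'=0$. Since $H$ is free over $k$, we get $h=\partial\eta''$.

Now suppose that $\sum a_OT_O=0$ is a nontrivial relation. We may divide it by the largest power of $v-1$ that divides all the $a_O$. Setting $v=1$ then gives a nontrivial relation between distinct conjugacy classes in $\mathbb CG/[\mathbb CG,\mathbb CG]$. There is no such relation, so (1) is proved. ∎

*Credit.* Lemma 1 says that the first Hochschild homology of $\mathbb CG$ lifts to $H$. The computation with symbols is the degree one case of Burghelea's theorem [Bu]. Solleveld [So1] compares the homology of a graded Hecke algebra with that of its undeformed version in a similar spirit.

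## 4. Pure elements

From now on the parameters are complex numbers. Let $X^+$ be a set of dominant representatives of the $W$-orbits in $X$. For a class $O$, define $\lambda_O\in X^+$ by requiring that $g^n$ be conjugate to $t_{\lambda_O}$ for $g\in O$. Thus $\lambda_O=0$ exactly for the classes of finite order.

**Definition.** Let $\lambda\in X^+$. An element $b\in H_\lambda$ is *$\lambda$-pure* if $b^n\theta_{-\lambda}$ is algebraic over $\mathbb C$. Let $C_\lambda\subset H_\lambda$ be the span of the $\lambda$-pure elements.

**Lemma 2.** *Let $\lambda=\lambda_O$. Then $T_O$ is represented by a $\lambda$-pure element. If (S) holds, it is also represented by a linear combination of $\lambda$-pure elements $b$ satisfying $b^{n+1}=b\,\theta_\lambda$.*

*Proof.* Take $ux\in O$ as in §2.2(c). Then $T_{ux}=T_uT_x$, and $T_xT_sT_x^{-1}=T_{xsx^{-1}}$ for $s\in K$. So conjugation by $T_x$ is an automorphism $\phi$ of $F_K$.

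The finite group $W_K$ contains no nontrivial translation. Applying this to $(ux)^nx^{-n}$ and to $x^nsx^{-n}s$ for $s\in K$ shows that $(ux)^n=x^n$ and $\phi^n=1$.

All conjugates of $t_\lambda$ have the same length, and $T_x^n=T_{x^n}$. So by §2.2(b) there is a unit $p\in H$ with $pT_x^np^{-1}=\theta_\lambda$. For any $a\in F_K$, the element $aT_x$ commutes with $T_x^n$, and $(aT_x)^nT_x^{-n}$ lies in the finite-dimensional algebra $F_K$. By (2.2), $p\,aT_x\,p^{-1}$ is therefore $\lambda$-pure. Taking $a=T_u$ proves the first assertion.

Now assume (S). Since $aT_x$ is conjugate to $\phi(a)T_x$, we may replace $T_u$ by its average under $\phi$. This average lies in the fixed algebra $F_K^\phi$.

The algebra $F_K^\phi$ is semisimple. Indeed, an element of its radical is orthogonal to $F_K^\phi$ for the trace form of the regular representation of $F_K$. By averaging it is orthogonal to all of $F_K$, so it is zero. Hence $F_K^\phi$ is spanned by idempotents $e$. For these, $b=p\,eT_x\,p^{-1}$ satisfies $b^{n+1}=b\,\theta_\lambda$. ∎

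Let $b$ be $\lambda$-pure, and let $E$ be the finite set of roots of the minimal polynomial of $b^n\theta_{-\lambda}$. Taking common eigenvectors, we see that on any module over $\mathbb C[b,\theta_{\pm\lambda}]$,
$$\text{each eigenvalue }\beta\text{ of }b\text{ satisfies }\beta^n\in E\cdot\{\text{eigenvalues of }\theta_\lambda\}. \tag{4.1}$$

Taking $\lambda=0$ and using (E1), we find that **$\bar H^{\rm rig}$ annihilates $D$**. For general $\lambda$ and an $H_\lambda$-module $\sigma$, (4.1) shows that (E1) applies to the matrices $e^{-(\xi,\lambda)/n}\sigma_\xi(b)$. Hence
$$\operatorname{tr}(c,\sigma_\xi)=e^{(\xi,\lambda)/n}\operatorname{tr}(c,\sigma)\qquad(c\in C_\lambda). \tag{4.2}$$

Call $c\in C_\lambda$ *null* if it has trace zero on all $H_\lambda$-modules. By restriction, it then has trace zero on all $H$-modules.

**Lemma 3.** *For each parabolic $P$ there is a finite set $\Sigma_P$ of simple $H_P$-modules with the following property. If $W_\lambda=P$ and $c\in C_\lambda$ has trace zero on $\Sigma_P$, then $c$ is null.*

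*Proof.* The algebra $H_P$ is finitely generated. So its normalized matrix representations of dimension at most $n$ form an algebraic variety, which has finitely many connected components. Choose one representation in each component, and let $\Sigma_P$ be the set of their composition factors.

On all these representations $\theta_\lambda$ acts as $1$. By (4.1) and (E1), the trace of $c$ is constant on each component, and hence zero. By (4.2) it also vanishes on their twists, which include all simple modules. ∎

**Lemma 4.** *Let $\lambda,\mu\in X^+$ with $|\mu|\le|\lambda|$, and put $P=W_\lambda$. For $c\in C_\mu$ and an $H_P$-module $\sigma$,*
$$\lim_{r\to+\infty}e^{-r|\lambda|^2/n}\operatorname{tr}\bigl(c,I_P(\sigma_{r\lambda})\bigr)=\begin{cases}\operatorname{tr}(c,\sigma)&\text{if }\mu=\lambda,\\ 0&\text{if }\mu\ne\lambda.\end{cases}$$

*Proof.* We may assume that $c$ is pure. By (2.3), the eigenvalues of $\theta_\mu$ in the block $d$ are constants times $e^{r(\lambda,d^{-1}\mu)}$. Since $|\mu|\le|\lambda|$, we have $(\lambda,d^{-1}\mu)<|\lambda|^2$ unless $d^{-1}\mu=\lambda$, that is, unless $\mu=\lambda$ and $d=1$.

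If $\mu\ne\lambda$, then by (4.1) all eigenvalues of $c$ are $o(e^{r|\lambda|^2/n})$. If $\mu=\lambda$, the same holds on the quotient by the $H_\lambda$-submodule $1\otimes\sigma_{r\lambda}$. On that submodule the trace is $e^{r|\lambda|^2/n}\operatorname{tr}(c,\sigma)$, by (4.2). ∎

The idea of isolating a leading term in an induced character is also used in the proof of [CH, Theorem 7.1]. Here (4.1) replaces both [HN2] and the Mackey formula.

**Proposition 5.** *Let $h=\sum_\lambda c_\lambda$ be a finite sum with $c_\lambda\in C_\lambda$. Suppose that $\operatorname{tr}(h,I_P(\sigma_\xi))$ is independent of $\xi$ for each of the finitely many pairs $(P,\sigma)$ with $\sigma\in\Sigma_P$. Then $c_\lambda$ is null for every $\lambda\neq0$.*

*Proof.* Otherwise choose $\lambda\neq0$ of largest norm with $c_\lambda$ not null. Put $P=W_\lambda$ and let $\sigma\in\Sigma_P$. The terms of larger norm have trace zero on all $H$-modules, so Lemma 4 gives
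$$\operatorname{tr}(c_\lambda,\sigma)=\lim_{r\to+\infty}e^{-r|\lambda|^2/n}\operatorname{tr}\bigl(h,I_P(\sigma_{r\lambda})\bigr)=0 .$$
By Lemma 3, $c_\lambda$ is null, a contradiction. ∎

## 5. Proof of part (3)

**Lemma 6 (interpolation).** *Let $f\in R^*$ vanish on $D$. Let $(P_i,\sigma_i)$ be finitely many pairs, with $\sigma_i$ a simple $H_{P_i}$-module. Then there is $h\in H$ such that*
$$\operatorname{tr}\bigl(h,I_{P_i}((\sigma_i)_\xi)\bigr)=f\bigl(I_{P_i}(\sigma_i)\bigr)\quad\text{for all $i$ and all }\xi .$$

*Proof.* Let $M_i$ be the coordinate ring of $Y_{P_i}$. The $i$-th family is a homomorphism $\pi_i$ from $H$ to a matrix algebra over $M_i$. Write $V_i(\chi)$ for its member at $\chi\in Y_{P_i}$.

Choose an $A$-eigenvector in $\sigma_i$, with character $\chi_i$. It generates each $V_i(\chi)$, so $z\in Z$ acts on $V_i(\chi)$ by the scalar $z(\chi_i\chi)$. This makes $M_i$ a $Z$-algebra, and $\pi_i$ is $Z$-linear. The map $Z\to M_i$ extends to a surjection $A\to M_i$, so $M_i$ is finite over $Z$.

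Thus $M=\prod_i M_i$ is a finite $Z$-module, and $\tau=(\operatorname{tr}\pi_i)_i:H\to M$ is $Z$-linear. We must show that the tuple of constants
$$\varphi=\bigl(f(I_{P_i}(\sigma_i))\bigr)_i$$
lies in $\tau(H)$. By (E2) applied to $M/\tau(H)$, it suffices to prove this modulo $\mathfrak aM$, for each ideal $\mathfrak a\subset Z$ of finite codimension.

In the finite-dimensional algebra $B=H/\mathfrak aH$, put $h=\sum_Sf(S)\,e_S$, with $e_S$ as in (E3). The ring $M/\mathfrak aM$ is a finite product of local rings $L$, each supported at a point $\chi$ of some $Y_{P_i}$. The map $\pi_i$ induces a matrix representation of $B$ over $L$.

An idempotent matrix over a local ring has free image and kernel. Its trace is therefore an integer, its rank, and can be computed over the residue field. So the $L$-component of $\tau(h)$ is the constant
$$\sum_Sf(S)\,[V_i(\chi):S]=f(V_i(\chi))=f(I_{P_i}(\sigma_i)),$$
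where the last equality holds because $f(D)=0$. This is the $L$-component of $\varphi$. ∎

*Proof of (3).* We saw in §4 that $\bar H^{\rm rig}$ annihilates $D$. Conversely, let $V\in R$ be annihilated by $\bar H^{\rm rig}$, and let $f\in R^*$ vanish on $D$.

Apply Lemma 6 to the pairs $(P,\sigma)$ with $\sigma\in\Sigma_P$, together with the pairs $(W,S)$ for the simple modules $S$ occurring in $V$. The resulting $h$ satisfies $\operatorname{tr}(h,V)=f(V)$, and has constant trace on the families in Proposition 5.

Expand the image of $h$ in terms of the $T_O$. By Lemma 2, $h\equiv\sum_\lambda c_\lambda$ modulo commutators, where $c_\lambda\in C_\lambda$ and $c_0$ represents an element of $\bar H^{\rm rig}$. By Proposition 5 the other $c_\lambda$ are null. Therefore
$$f(V)=\operatorname{tr}(h,V)=\operatorname{tr}(c_0,V)=0 .$$
Since $f$ was arbitrary, $V\in D$.

So $R/D$ embeds in the finite-dimensional space $(\bar H^{\rm rig})^*$. The dual map $\bar H^{\rm rig}\to(R/D)^*$ is then surjective. ∎

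## 6. Proof of part (2)

Assume (S). By (1) and (3), it remains to prove that $\bar H\to R^*$ is injective. The case $\lambda=0$ below is He's argument [He2, §2.2], and it alone suffices for the perfect pairing.

Let $h$ have trace zero on all modules. By Lemma 2, $h\equiv\sum_\lambda c_\lambda$ modulo commutators, where $c_\lambda$ is a combination of $\lambda$-pure elements $b$ with $b^{n+1}=b\,\theta_\lambda$. By Proposition 5, $c_\lambda$ is null for $\lambda\ne0$. Hence $c_0$ is null too.

We show that $c_\lambda\in[H_\lambda,H_\lambda]$. The cocenter of $H_\lambda$ is a finite $Z$-module. By (E2), it is enough to show that $c_\lambda\in[B,B]$ for each $B=H_\lambda/\mathfrak aH_\lambda$ with $\mathfrak a$ of finite codimension.

The centre of $B$ is a product of local Artinian $\mathbb C$-algebras, so the central unit $\theta_\lambda$ has a central $n$-th root $\zeta$. Each $y=\zeta^{-1}b$ satisfies the separable equation $y^{n+1}=y$, and so is a combination of idempotents. Thus $\zeta^{-1}c_\lambda$ is a combination of idempotents. It has trace zero on every simple $B$-module, because $\zeta$ acts there as a scalar. By (E3) it lies in $[B,B]$, and hence so does $c_\lambda$.

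This proves (2) under (S). It remains to compare (S) with the hypothesis of [CH].

**Lemma 7.** *Admissible parameters satisfy (S).*

*Proof.* We may take $\Gamma=1$. By [CH, Definition 6.5], admissibility means that Lusztig's reduction [Lu, Theorems 8.6 and 9.3] holds. That is, each completion of $H$ at a maximal ideal of $Z$ is a matrix algebra over $\widehat{\mathbb H}\rtimes\Delta$. Here $\Delta$ is a finite group, and $\widehat{\mathbb H}$ is the completion of a graded Hecke algebra $\mathbb H$ on $X_{\mathbb C}$ at a maximal ideal of its centre.

We use two standard facts about global dimension.

- It does not increase on passing to a matrix algebra, to a crossed product with a finite group in characteristic zero, or from the associated graded algebra to a positively filtered algebra [MR, Chapter 7].
- For an algebra finite over a noetherian centre, it is the supremum of the global dimensions of the completions at maximal ideals. Both numbers are computed by Ext groups between simple modules, which completion does not change.

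Now $\mathbb H$ is filtered, and its associated graded algebra is the crossed product of $\operatorname{Sym}(X_{\mathbb C})$ with a finite group. So $H$ has global dimension at most $\operatorname{rank}X$.

Let $N$ be an $F_K$-module. Since $H$ is free over $F_K$, the module $H\otimes_{F_K}N$ has finite projective dimension over $F_K$. It has $N$ as a direct summand, because the $T_g$ with $g\notin W_K$ span a bimodule complement to $F_K$ in $H$. So $N$ has finite projective dimension. But $F_K$ is a symmetric algebra, hence self-injective, and this forces $N$ to be projective. Thus $F_K$ is semisimple. ∎

The theorem is proved.

## 7. The elliptic and twisted forms

Let the root datum be semisimple.

**The elliptic pairing.** Let $R_{\rm ind}$ be the span of the $I_P(\sigma)$ with $P\neq W$. It contains $D$. The elliptic cocenter $\bar H^{\rm ell}$ is the annihilator of $R_{\rm ind}$ in $\bar H$ [CH, §1.1].

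Assume (S). An element of $\bar H^{\rm ell}$ annihilates $D$, so by (3) it has the same traces as an element of $\bar H^{\rm rig}$. By injectivity it lies in $\bar H^{\rm rig}$. The perfect pairing in (2) therefore induces a perfect pairing
$$\bar H^{\rm ell}\times R/R_{\rm ind}\to\mathbb C .$$

**Twisting by an automorphism.** Take $\Gamma=\langle\delta\rangle$ and write $H=\bigoplus_iH^\circ\delta^i$. The character group of $\Gamma$ acts on $H$ through this grading. It preserves $\bar H^{\rm rig}$, $D$, $R_{\rm ind}$ and the trace pairing. So the theorem and the elliptic duality hold separately in each degree.

In degree $\delta$, the cocenter is the twisted cocenter
$$H^\circ/\operatorname{span}\{ab-b\,\delta(a):a,b\in H^\circ\},$$
and the classes $O$ are the $\delta$-conjugacy classes of $X\rtimes W_0$. By Clifford theory, the corresponding part of $R$ is spanned by the twisted characters of the $\delta$-stable simple $H^\circ$-modules. The character of $I_P(\sigma)$ vanishes on $H^\circ\delta$ unless $\delta\in P$. If $\delta\in P$, then $P=W_J\rtimes\Gamma$ with $\delta(J)=J$, and $Y_P$ is the identity component of $(T^J)^\delta$. This gives both assertions of [CH, Theorem 7.6], with twists taken in connected families.

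*Remark.* Connectedness is automatic for $\delta=1$. In the twisted case it must be read into [CH, Definition 6.1], since otherwise the pairing need not descend to the quotient.

For example, take $q=1$ and type $A_3$, with $X=\mathbb Z^4/\mathbb Z(1,1,1,1)$, $\delta e_i=-e_{5-i}$ and $J=\{e_2-e_3\}$. The character $\chi(x)=(-1)^{\sum x_i}$ lies in $(T^J)^\delta$. The involutions $\delta$ and $t_{e_2}s_{e_2-e_3}\delta$ both have positive trace on the permutation module $I_P(\mathbf 1)$. Twisting by $\chi$ fixes the first trace and changes the sign of the second.
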